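\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathcal S(U)}
\newcommand{\hR}{\widehat R{}}
\newcommand{\hlim}{\operatorname{lim\,\widehat{inf}}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The Fatou-Na{\"\i}m-Doob theorem on a fine domain]{A short proof of the
Fatou-Na{\"\i}m-Doob theorem for finely superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of El Kadiri and Fuglede on minimal-fine
limits of quotients of finely superharmonic functions on a fine domain in
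$\RR^n$ ($n\ge2$). The Martin boundary and the integral representation are
constructed on the way, starting from an estimate for the mass of a swept
measure. The limit theorem then follows from one comparison of representing
measures, with no reduction to special cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By the theorem of Fatou, Na{\"\i}m \cite{N} and Doob \cite{Do1}, the quotient
of two positive superharmonic functions on a Greenian domain has a minimal-fine
limit almost everywhere on the Martin boundary, and this limit is the
Radon-Nikod\'ym derivative of their boundary measures. Fuglede's theory
\cite{F1} allows the same question to be asked on a domain $U$ of the fine
topology. There local compactness and Harnack's inequality are lost. The
positive harmonic functions are replaced by the invariant functions of
\cite{F4}, and even the minimal ones among these may take the value $+\infty$,
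as Gardiner and Hansen \cite{GH} showed.

El Kadiri and Fuglede \cite{EF} constructed the minimal Martin boundary
$\Delta_1(U)$ of a regular fine domain $U$. They attached a measure $\mu_u$ on
$\Delta_1(U)$ to each member $u$ of the cone $\SU$ of finely superharmonic
functions $\ge0$. Their main result \cite[Theorem 4.5]{EF} says that, for
$u,v\in\SU$ with $v\ne0$, the quotient $u/v$ has the minimal-fine limit
$d\mu_u/d\mu_v$ at $\mu_v$-almost every point. We prove this as Theorem
\ref{thmFND}, together with the integral representation needed to state it.

\medskip
\centerline{*****}
\medskip

In \cite{EF} a resolvent is used to make $\SU$ a standard $H$-cone. As in
\cite{El}, its natural topology is identified with convergence in graph on a
sequence of compact sets, and a theorem of Klee gives a compact base. The
extreme points are then located by sweeping on a compact exhaustion of $U$. (See
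\cite{AEE} for the representation theory in Brelot spaces.) Finally, following
Taylor \cite{T} and \cite[Section 9.4]{AG}, the limit theorem is proved in
stages: when the infimum of the two functions is a fine potential, for mutually
singular measures, for indicator densities, for integrable densities, and in
general.

The present proof has three steps. In Section \ref{sec2} we sweep onto a level
set of a potential. On that set, a function of $\SU$ becomes a limit of
differences of classical potentials of bounded mass, and this gives a compact
base in a space $L^1(m)$. In Section \ref{sec3} the theorems of Choquet and
Milman give the integral representation. In Section \ref{sec4} we show that if
$v\le u$ on a set $E$, then $\mu_v\le\mu_u$ on the set of points where $E$ is
not minimal-thin. Applied to $\{u\ge tv\}$ and $\{u\le tv\}$, this proves the
limit theorem at once. No result of \cite{EF} or \cite{El} is used. The further
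topological properties of the boundary and the kernel obtained in \cite{EF} are
not needed, and we do not reprove them.

Several ideas come from earlier work. Poletsky \cite{Po} realized the Martin
compactification of a Euclidean domain in a weighted $L^1$ space, using
pointwise estimates of Harnack type; Lemma \ref{lemmass} takes the place of
these. Milman's theorem is a familiar tool in Martin boundary theory. Lemmas
\ref{lemsub}, \ref{lemlsc} and \ref{lemfilter} are standard, have counterparts
in \cite{EF}, and are proved here for completeness. The computation in
Proposition \ref{propcomp} belongs to the classical theory of minimal thinness
\cite{N}, \cite{Go}, \cite{T}, and is used in \cite[Proposition 4.6]{EF} to show
that a certain set is null. Here it is used to compare two arbitrary measures.
Identifying a limit with a derivative by two inequalities between measures on
level sets is the method of Andersen and Jessen \cite{AJ} in martingale theory.

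\medskip
\noindent{\bf Notations}: Throughout, $\Omega\subset\RR^n$ ($n\ge2$) is a
Greenian domain with Green kernel $G_\Omega$. For $A\subset\Omega$, $b(A)$ is
the set of points of $\Omega$ at which $A$ is not thin. As in
\cite[Section 4]{EF}, $U\subset\Omega$ is a regular fine domain: it is finely
open and finely connected, and $F:=\Omega\setminus U$ satisfies $b(F)=F$. In
particular $U$ is a Borel set. We write q.e.\ for `off a polar set' and, unless
another measure is named, a.e.\ for `off a Lebesgue null set'. Measures are
positive Borel measures. The specific order $u\preccurlyeq v$ means that $v=u+s$
with $s\in\SU$. A \emph{fine potential} is a function in $\SU$ whose finely
subharmonic minorants are all $\le0$; so every minorant in $\SU$ of a fine
potential is a fine potential. A function $h\in\SU$ is \emph{invariant} if $0$
is the only fine potential $p\preccurlyeq h$. The symbol $\hR_u^E$ denotes
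sweeping relative to $U$, and $\mu^A$ denotes the classical sweeping of a
measure $\mu$ on $A$ relative to $\Omega$.

\section{A compact base for the cone $\SU$}\label{sec2}

We take the following facts from fine potential theory. None of them concerns a
boundary or a topology on $\SU$.

\begin{enumerate}
\item[(I)] \cite[Sections 9 and 12]{F1}. The class $\SU\cup\{+\infty\}$ consists
of finely continuous functions and is stable under sums, finite infima and
increasing limits. An inequality between two of its members holds everywhere if
it holds a.e., since nonempty finely open sets have positive Lebesgue measure. A
function in $\SU$ is finite q.e., and is either $0$ or everywhere $>0$. A finely
superharmonic function $\ge0$ on the complement in $U$ of a polar set extends to
a function in $\SU$.

\item[(II)] \cite[Theorem 11.8]{F1}. For $u_j\in\SU$ there is a function
$\hlim u_j$ in $\SU\cup\{+\infty\}$ which is $\le\liminf u_j$ everywhere, with
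equality q.e.

\item[(III)] \cite[11.8--11.13]{F1}. For $u\in\SU$ and $E\subset U$, $\hR_u^E$
is the least function in $\SU$ which is $\ge u$ q.e.\ on $E$. It is additive and
positively homogeneous in $u$. It is finely harmonic on each finely open subset
of $U\setminus E$ on which $u$ is finite.

\item[(IV)] \cite[11.14--11.16]{F1}. $\SU$ is a lattice in the specific order.
If $u\le v_1+v_2$ in $\SU$, then $u=u_1+u_2$ with $u_i\in\SU$ and $u_i\le v_i$.

\item[(V)] \cite{F2}, \cite{F4}, \cite{F5}. The fine Green kernel, given by
$G_U(.,y)=G_\Omega(.,y)-G_\Omega\eps_y^F$ on $U\setminus\{y\}$ and
$G_U(y,y)=+\infty$, is symmetric, Borel measurable and $>0$. The fine potentials
are exactly the functions $G_U\nu=\int_UG_U(.,y)\,d\nu(y)\not\equiv+\infty$, and
the ($\sigma$-finite) measure $\nu$ on $U$ is unique.
\end{enumerate}

\begin{lemma}\label{lemsub}
If $h$ is invariant, $u\in\SU$ and $h\le u$, then $h\preccurlyeq u$.
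\end{lemma}

\begin{proof}
Take a finite fine potential $p>0$, for instance $G_U(.,y)\wedge1$, and put
$V_j=\{h<jp\}$. Then $h\le jp+\hR_h^{U\setminus V_j}$. Split $h$ accordingly by
(IV). The first part is a fine potential $\preccurlyeq h$, so it vanishes, and
$h=\hR_h^{U\setminus V_j}$. By (III), $h$ is finely harmonic on each $V_j$, hence
on their union $\{h<+\infty\}$. On this set $u-h$ is finely superharmonic and
$\ge0$. By (I) it extends to a function $s\in\SU$, and $u=h+s$.
\end{proof}

Recall from classical potential theory \cite[Chapters 1.X and 1.XI]{Do} that,
for a finite measure $\mu$ on $\Omega$, the measure
$\mu^A=\int\eps_y^A\,d\mu(y)$ is carried by $b(A)$ and has mass at most
$\mu(\Omega)$. Its potential is $\le G_\Omega\mu$, with equality on $b(A)$, and
depends only on the values of $G_\Omega\mu$ on $A$. Since $\eps_y^F=\eps_y$ for
$y\in F$, integration of the formula in (V) gives
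\begin{equation}\label{eqdiff}
G_U\mu=G_\Omega\mu-G_\Omega\mu^F\quad\text{q.e.\ on }U,
\end{equation}
where the left side involves only the part of $\mu$ on $U$.

We shall twice use the following \emph{weighting argument}. Let a set
$\mathcal A$ of functions be relatively compact in $L^1(\tau_j)$ for each of a
sequence of finite measures $\tau_j$. Choose $c_j>0$ with
$c_j\int|f|\,d\tau_j\le2^{-j}$ for all $f\in\mathcal A\cup\{1\}$. Then
$\sum_jc_j\tau_j$ is finite, and the diagonal process shows that $\mathcal A$ is
a relatively compact subset of the unit ball of $L^1(\sum_jc_j\tau_j)$.

The potentials $G_\Omega\mu$ with $\mu(\Omega)\le1$ are bounded in
$L^1_{\rm loc}(\Omega)$, because Lebesgue measure on a compact set has a bounded
potential. Being superharmonic and $\ge0$, they are relatively compact in
$L^1_{\rm loc}(\Omega)$ \cite[Theorem 4.1.9]{Ho}. By \eqref{eqdiff} and the
weighting argument, there is therefore a finite measure $\sigma$ on $U$,
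equivalent to Lebesgue measure on $U$, such that
$$
\mathcal G:=\text{the closure of }\{G_U\nu:\nu(U)\le1\}\text{ in }L^1(\sigma)
$$
is a compact subset of the unit ball. Put $q=G_U\sigma$. By symmetry of $G_U$ we
have $0<q\le1$. Every $u\in\SU$ is the increasing limit of the fine potentials
$u\wedge jq$; in particular $u$ is Borel measurable, by (V).

\begin{lemma}\label{lemmass}
Let $\tau\ne0$ be a finite measure on $U$, let $\delta>0$, and put
$W=\{G_U\tau>\delta\}$. Every $u\in\SU$ with $\int u\,d\tau\le\delta$ agrees
a.e.\ on $W$ with an element of $\mathcal G$. Consequently
\begin{equation}\label{eqharnack}
\int_Wu\,d\sigma\le\frac1\delta\int u\,d\tau\quad\text{for every }u\in\SU.
\end{equation}
\end{lemma}

\begin{proof}
First let $u=G_U\mu$ with $\mu$ finite, and put $\nu=\mu^{W\cup F}$. As $W$ is
finely open and $F=b(F)$, we have $G_\Omega\nu\le G_\Omega\mu$ with equality on
$W\cup F$. Hence $\nu^F=\mu^F$. By \eqref{eqdiff} and fine continuity,
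$G_U\nu\le u$ on $U$, with equality on $W$. The part of $\nu$ on $U$ is carried
by $U\cap b(W)$, where $G_U\tau\ge\delta$. Therefore
$$
\delta\,\nu(U)\le\int_UG_U\tau\,d\nu=\int G_U\nu\,d\tau\le\int u\,d\tau\le\delta,
$$
and so $G_U\nu\in\mathcal G$.

The restrictions to $W$ of the elements of $\mathcal G$ form a compact subset of
$L^1(\sigma|_W)$. By monotone convergence the assertion thus passes to
increasing limits: first to all fine potentials, and then to
$u=\sup_ju\wedge jq$. Finally \eqref{eqharnack} follows by homogeneity, since
$\mathcal G$ lies in the unit ball.
\end{proof}

\begin{theorem}\label{thmbase}
There is a finite measure $m$ on $U$, equivalent to Lebesgue measure on $U$,
such that $\SU$ is a closed cone in $L^1(m)$ and its base
$\{u\in\SU:\int u\,dm=1\}$ is compact.
\end{theorem}

\begin{proof}
Fix $c>0$ such that the finely open set $A=\{q>2c\}$ is nonempty. We claim that
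\begin{equation}\label{eqlower}
\inf_AG_U\tau>0\quad\text{for every finite measure }\tau\ne0\text{ on }U.
\end{equation}
The sets $W=\{G_U\tau>\delta\}$ increase to $U$ as $\delta\downarrow0$. The
compact set $\mathcal G$ is uniformly integrable, so we can fix $\delta$ with
$\int_{U\setminus W}g\,d\sigma\le c$ for all $g\in\mathcal G$. For $y\in A$,
apply this and \eqref{eqharnack} to $G_U(.,y)$:
$$
2c<q(y)=\int G_U(.,y)\,d\sigma\le c+\frac1\delta\,G_U\tau(y).
$$
This proves \eqref{eqlower}. Given $u\in\SU$, take $\tau=\eps_x$ with
$u(x)<+\infty$. Then \eqref{eqlower} and \eqref{eqharnack} give
$\int_Au\,d\sigma<+\infty$. Hence the set
$$
C=\Bigl\{u\in\SU:\int_Au\,d\sigma\le1\Bigr\}
$$
generates the cone $\SU$.

Now take $\tau=\sigma|_A$. The sets $W_j=\{G_U\tau>1/j\}$ cover $U$, and by
Lemma \ref{lemmass} the set $C$ is relatively compact in each
$L^1(\sigma|_{W_j})$. The weighting argument gives a finite measure
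$m=\sum_jc_j\sigma|_{W_j}$ such that $C$ is relatively compact in $L^1(m)$. In
particular $\SU\subset L^1(m)$, the inclusion being injective by (I). By
\eqref{eqlower}, $A\subset W_j$ for some $j$, and then the base in the statement
lies in $c_j^{-1}C$. It remains to see that $\SU$ is closed. A limit in $L^1(m)$
of functions from $\SU$ is an a.e.\ limit of a subsequence, so by (II) it agrees
a.e.\ with a function in $\SU$.
\end{proof}

From now on $\SU$ carries the topology of $L^1(m)$.

\begin{lemma}\label{lemlsc}
For $E\subset U$ and $x\in U$, the maps $u\mapsto\hR_u^E(x)$ and
$u\mapsto\int\hR_u^E\,dm$ are lower semicontinuous on $\SU$.
\end{lemma}

\begin{proof}
Let $u_j\to u$ in $\SU$. Passing to a subsequence, we may assume that
$u_j\to u$ a.e. By (I) and (II), $\hlim u_j=u$, and so $\liminf u_j=u$ q.e. Thus
$s=\hlim\hR_{u_j}^E$ belongs to $\SU$ and equals $u$ q.e.\ on $E$. By (III),
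$\hR_u^E\le s\le\liminf\hR_{u_j}^E$ everywhere. This gives the first assertion,
and Fatou's lemma gives the second.
\end{proof}

\begin{remark}\label{remnat}
In \cite{EF} the Martin boundary is formed in a base which is compact in the
natural topology of \cite{BBC}. Such a base is compact in $L^1(m)$, with the
same topology, so it may be used in Section \ref{sec3}. To see this, recall that
the natural topology is metrizable, and that if $u_j\to u$ naturally then
$u=\hlim u_j$ along every subsequence \cite[Theorem 4.5.2]{BBC}. By Theorem
\ref{thmbase}, every subsequence has a further subsequence of the form
$a_jb_j$, where $a_j\to a\in[0,+\infty]$ and $b_j\to b\in\SU\setminus\{0\}$ both
in $L^1(m)$ and a.e. Then $u=ab$ a.e., so $a<+\infty$ and $a_jb_j\to u$ in
$L^1(m)$. Thus the inclusion of $\SU$ in $L^1(m)$ is naturally continuous, and
it is a homeomorphism on naturally compact sets. This remark serves only to
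identify our boundary with that of \cite{EF}.
\end{remark}

\section{Martin boundary of $U$ and integral representation in $\SU$}\label{sec3}

Fix any base $B$ of $\SU$ which is compact in $L^1(m)$; Theorem \ref{thmbase}
provides one. Let $\Phi$ be the additive, positively homogeneous form on $\SU$
which equals $1$ on $B$. Since $B$ is compact and $0\notin B$, the form $\Phi$
is continuous and is at most a constant times the norm. Put
$$
P_y=G_U(.,y)/\Phi(G_U(.,y))\in B,\qquad y\in U.
$$
The map $y\mapsto P_y$ is injective by (V). It is Borel measurable, because
$L^1(m)$ is separable and $y\mapsto\int|G_U(.,y)-f|\,dm$ is Borel measurable for
each $f\in L^1(m)$. An injective Borel map between Borel subsets of Polish
spaces takes Borel sets to Borel sets \cite[Corollary 15.2]{Ke}. We may
therefore identify $U$, with its Borel structure, with a Borel subset of $B$.

\begin{definition}
The \emph{Martin compactification} $\overline U$ is the closure of $U$ in $B$.
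The \emph{Martin boundary} is $\Delta(U)=\overline U\setminus U$, and the
\emph{minimal Martin boundary} is $\Delta_1(U)=\Delta(U)\cap\Ext(B)$, where
$\Ext(B)$ is the $G_\delta$ set of extreme points of $B$. A point
$Y\in\overline U$, regarded as a function on $U$, is written $K(.,Y)$.
\end{definition}

For a finite measure $\mu$ on $\overline U$, let $K\mu\in\SU$ be its resultant
in $L^1(m)$. A lower semicontinuous affine function $B\to[0,+\infty]$ is an
increasing limit of continuous affine functions \cite[Corollary I.1.4]{Al}, so
its integral against a probability measure is its value at the barycenter. By
(III) and Lemma \ref{lemlsc},
\begin{equation}\label{eqsweep}
\hR_{K\mu}^E(x)=\int\hR_{K(.,Y)}^E(x)\,d\mu(Y),\qquad x\in U,\ E\subset U.
\end{equation}
The case $E=U$ reads $K\mu(x)=\int K(x,Y)\,d\mu(Y)$ for every $x\in U$.

\begin{theorem}\label{thmrep}
{\rm(a)} $\Ext(B)=U\cup\Delta_1(U)$.

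{\rm(b)} Every $u\in\SU$ equals $K\mu$ for a unique finite measure $\mu$ on
$U\cup\Delta_1(U)$. For two such measures, $K\nu\preccurlyeq K\mu$ if and only
if $\nu\le\mu$.

{\rm(c)} In {\rm(b)}, $u$ is a fine potential if and only if $\mu$ is carried by
$U$, and $u$ is invariant if and only if $\mu$ is carried by $\Delta_1(U)$.
\end{theorem}

\begin{proof}
If measures $\mu$ and $\nu$ on $U$ are related by
$d\mu(y)=\Phi(G_U(.,y))\,d\nu(y)$, then $\int P_y\,d\mu(y)=G_U\nu$. If this
function is in $\SU$, then it is $m$-integrable, and Fubini's theorem and the
bound for $\Phi$ show that $\mu$ is finite. So by (V) the fine potentials are
exactly the functions $K\mu$ with $\mu$ a finite measure on $U$.

(a) It follows that the closed convex hull of $U$ in $B$ contains every fine
potential in $B$. These are dense in $B$, since $u\wedge jq\to u$ in $L^1(m)$
and $\Phi$ is continuous. Milman's theorem \cite[Proposition 1.5]{Ph} says that
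a set whose closed convex hull is compact contains all extreme points of that
hull in its closure. Thus $\Ext(B)\subset\overline U$. Each $P_y$ is extreme,
because its specific minorants are fine potentials and the measure in (V) is
unique.

(b) The set $B$ is a compact metrizable base of a cone which is a lattice, by
(IV). By Choquet's existence and uniqueness theorems \cite[Sections 3 and
10]{Ph}, each point of $B$ is the barycenter of exactly one probability measure
on $\Ext(B)$. So $\mu\mapsto K\mu$ is an additive bijection, and hence an order
isomorphism.

(c) The first assertion follows from the opening paragraph and uniqueness. By
(b), $K\mu$ is then invariant if and only if $\mu$ majorizes no nonzero measure
on $U$, that is, $\mu(U)=0$.
\end{proof}

For $u=K\mu$ as in (b), we write $\mu_u$ for the restriction of $\mu$ to
$\Delta_1(U)$. By (c), $u$ is uniquely the sum of a fine potential and an
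invariant function, and the latter is $K\mu_u$.

\section{The Fatou-Na{\"\i}m-Doob theorem}\label{sec4}

\begin{definition}
A set $E\subset U$ is \emph{minimal-thin} at $Y\in\Delta_1(U)$ if
$\hR_{K(.,Y)}^E\ne K(.,Y)$. We write $N(E)$ for the set of points of
$\Delta_1(U)$ at which $E$ is not minimal-thin.
\end{definition}

\begin{lemma}\label{lemfilter}
For $Y\in\Delta_1(U)$, the complements in $U$ of the sets minimal-thin at $Y$
form a filter $\mathcal F(Y)$.
\end{lemma}

\begin{proof}
Only stability under finite intersections needs proof. The function $k=K(.,Y)$
is invariant and extreme. Let $E$ be minimal-thin at $Y$, and write
$\hR_k^E=p+h$ with $p$ a fine potential and $h$ invariant. By Lemma
\ref{lemsub}, $h=\alpha k$ for some $\alpha\ge0$, and $\alpha<1$ since
$\hR_k^E\ne k$. Hence $k$ equals the fine potential $p/(1-\alpha)$ q.e.\ on $E$.
If $E'$ is also minimal-thin at $Y$, then $\hR_k^{E\cup E'}$ is thus majorized
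by a sum of two fine potentials, so it is not $k$.
\end{proof}

Limits along $\mathcal F(Y)$ are called \emph{minimal-fine limits}. As usual,
$d\mu_u/d\mu_v$ denotes the density of the part of $\mu_u$ which is absolutely
continuous with respect to $\mu_v$. The quotient $u/v$ may be given any value on
the polar set where both functions are infinite.

\begin{theorem}\label{thmFND}
Let $u,v\in\SU$ and $v\ne0$. Then
$$
\lim_{\mathcal F(Y)}\frac uv=\frac{d\mu_u}{d\mu_v}(Y)
\quad\text{for $\mu_v$-almost every }Y\in\Delta_1(U).
$$
\end{theorem}

The proof rests on the following comparison principle.

\begin{prop}\label{propcomp}
For every $E\subset U$ the set $N(E)$ is a Borel set. If $u,v\in\SU$ and
$v\le u$ on $E$, then $\mu_v\le\mu_u$ on $N(E)$.
\end{prop}

\begin{proof}
By (I), a point $Y\in\Delta_1(U)$ lies in $N(E)$ if and only if
$\int\hR_{K(.,Y)}^E\,dm=\int K(.,Y)\,dm$. This is a Borel condition, by Lemma
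\ref{lemlsc}. Let $\nu$ be the restriction of $\mu_v$ to $N(E)$. The function
$h=K\nu$ is invariant and $\le v$, and \eqref{eqsweep} gives
$$
h=\hR_h^E\le\hR_v^E\le u.
$$
Hence $h\preccurlyeq u$ by Lemma \ref{lemsub}, and $\nu\le\mu_u$ by Theorem
\ref{thmrep}\,(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFND}]
Let $f\ge0$ be a finite Borel version of $d\mu_u/d\mu_v$, and let $t>0$ be
rational. By Proposition \ref{propcomp},
$$
t\mu_v\le\mu_u\ \text{ on }N(\{u\ge tv\}),\qquad
\mu_u\le t\mu_v\ \text{ on }N(\{u\le tv\}).
$$
Off a $\mu_v$-null set carrying the singular part of $\mu_u$ we have
$\mu_u=f\mu_v$. So $f\ge t$ on the first set and $f\le t$ on the second,
$\mu_v$-almost everywhere. Let $Y$ lie outside the countably many exceptional
null sets.

If $t>f(Y)$, then $Y\notin N(\{u\ge tv\})$, that is,
$\{u<tv\}\in\mathcal F(Y)$. If $t<f(Y)$, then $Y\notin N(\{u\le tv\})$, that is,
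$\{u>tv\}\in\mathcal F(Y)$. On these two sets $u$ and $v$ are not both infinite,
and $u/v<t$, respectively $u/v>t$. Since $t$ is an arbitrary positive rational
and $u/v\ge0$, it follows that $u/v\to f(Y)$ along $\mathcal F(Y)$.
\end{proof}

\end{document}
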